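# Sparse drift estimation for Lévy-driven Ornstein–Uhlenbeck processes at the optimal observation horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasso and Slope estimate an $s$-sparse $d\times d$ drift matrix at the rate $s\log(ed^2/s)/T$. In the presence of jumps, this was known only for observation times $T$ exponential or polynomial in $d$. We prove sharp oracle inequalities for the standardised estimators as soon as $T\gtrsim s/d+\log d$, without moment, stationarity, stability or concentration assumptions. Second moments then give unconditional risk bounds for every $T>0$. The sparsity-constrained maximum likelihood estimator attains the optimal rate uniformly over all Lévy measures. A matching lower bound determines the minimax risk at every horizon and shows that the sample complexity is of order $(s/d)\log(ed^2/s)$.

## 1. Setting and previous results

Consider
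$$X_t=X_0-\int_0^tAX_u\,du+\Sigma W_t+J_t,\qquad 0\le t\le T.$$
Here $W$ is a $d$-dimensional Brownian motion and $\Sigma$ is known, with smallest singular value $\sigma>0$. The process $J$ is càdlàg with $J_0=0$, and $(X_0,J)$ is independent of $W$. By the Lévy–Itô decomposition, this covers every driving Lévy process with nondegenerate Gaussian part. As in [1], we observe $X$ and $X^c=X-X_0-J$, and we estimate $\Theta_0=\Sigma^{-1}A$.

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. The entrywise $\ell_1$ norm is $|\cdot|_1$, and $|\cdot|_0$ counts nonzero entries. The letters $c,C$ denote positive absolute constants. Throughout,
$$p=d^2,\qquad d\le s\le p,\qquad \ell_s=\log(ep/s),\qquad \hat C_T=\frac1T\int_0^TX_tX_t^\top dt.$$
If $A$ is invertible, then $|\Theta_0|_0\ge d$, so the restriction on $s$ is harmless.

**Previous results.** In the stationary case, let $\kappa_{\min}$ and $\kappa_{\max}$ be the extreme eigenvalues of $C_\infty=\mathbb EX_0X_0^\top$.

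- Dexheimer and Strauch [1] prove oracle inequalities for Lasso and Slope. These imply, with high probability and for $T\ge T_0$,
$$|\hat\Theta-\Theta_0|^2\le C\,\frac{\kappa_{\max}}{\kappa_{\min}^2}\,\frac{s\ell_s}{T}.\tag{1}$$
They assume stability, stationarity and a concentration hypothesis on $\hat C_T$. With jumps, they verify this hypothesis under a fourth moment, and $T_0$ is then exponential in $d$. Their expectation bounds are conditional on a good event. Their lower bound concerns Brownian noise and does not restrict $\|A\|$.
- Dexheimer and Jeszka [2] obtain the same rate from discrete observations and allow pure-jump noise. They assume stationarity and a moment of order greater than two. Their sample complexity is polynomial in $s\ge d$ and depends on the tails of the Lévy measure. Their bounds also involve the largest eigenvalue of a (truncated) stationary covariance.
- For Brownian noise, Ciołek, Marushkevych and Podolskij [3] obtain the rate $s\log d/T$ for $T\gtrsim s\log d$. Gaïffas and Matulewicz [4] obtain a horizon governed by the maximal row sparsity when $A$ is symmetric.

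Both [1] and [2] rest on concentration of the whole empirical covariance matrix, which is impossible for $T\ll d$. To see this, take $d$ even, $A=\Sigma=I$, $J=0$ and $X$ stationary. Cut $[0,T]$ into $d/2$ equal intervals, and let $\underline t$ be the left endpoint of the interval containing $t$. Averaging over $d/2$ orthonormal directions orthogonal to all $X_{\underline t}$ gives
$$\mathbb E\lambda_{\min}(\hat C_T)\le\frac2{dT}\int_0^T\mathbb E|X_t-X_{\underline t}|^2dt\le\frac{2T}d.$$

## 2. New results

### Estimators

Put $\|B\|_X^2=\int_0^T|BX_t|^2dt$ for matrices and $\|u\|_X=\|u^\top\|_X$ for vectors. Let $D$ be the diagonal matrix with entries $D_j=(\int_0^TX_{t,j}^2dt)^{1/2}$. The negative log-likelihood is
$$\mathcal L(\Theta)=\int_0^T(\Theta X_{t-})^\top\Sigma^{-1}dX^c_t+\tfrac12\|\Theta\|_X^2.$$
Let $b_1^\#\ge b_2^\#\ge\dots$ denote the ordered absolute entries of a vector or matrix $b$. For a positive diagonal matrix $w=\operatorname{diag}(w_j)$ and weights $\lambda_1\ge\dots\ge\lambda_p>0$, define
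$$\hat\Theta=\arg\min_\Theta\{\mathcal L(\Theta)+h(\Theta)\},\qquad h(\Theta)=\sum_{k=1}^p\lambda_k(\Theta w)_k^\#.$$
Call $\lambda$ *$s$-admissible* if $\lambda_k\ge36\sqrt{\log(ep/(k\vee s))}$ for all $k$.

Our two main examples use $w=D$:

- the *standardised Lasso*, with $\lambda_k=36\sqrt{\ell_s}$;
- the *standardised Slope*, with $\lambda_k=36\sqrt{\log(ep/k)}$.

The second is admissible for every $s$ and involves no unknown quantity.

For a set $S$ of $s$ matrix positions, let $w_{S,1}\ge\dots\ge w_{S,s}$ be the ordered values of $(w_j)_{(i,j)\in S}$. Put
$$\Lambda_S^2=\sum_{k=1}^s\lambda_k^2w_{S,k}^2,\qquad \mathsf d_\rho(B)^2=\sum_{i=1}^d\min(|B_{i\cdot}|,\rho)^2.$$

### Statements

**Theorem 1 (oracle inequality).** Let $\|A\|\le L$ and
$$LT\ge80\,\big(s/d+\log(ed)\big).\tag{2}$$
Put $\kappa=\sigma^2/(22000L)$ and $\rho=L/\sigma$. Let $\lambda$ be $s$-admissible and $w=D$. For every $x>0$, with probability at least $1-e^{-x}-e^{-LT/64}$,
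$$\|\hat\Theta-\Theta_0\|_X^2+\frac{T\kappa}4\mathsf d_\rho(\hat\Theta-\Theta)^2+\lambda_p|(\hat\Theta-\Theta)w|_1\le\|\Theta-\Theta_0\|_X^2+\frac{17\Lambda_S^2}{T\kappa}+4x.\tag{3}$$
This holds simultaneously for all sets $S$ of size $s$ that meet every column, and all $\Theta$ supported in $S$ whose rows have norm at most $\rho$. If $LT\ge80d$, it holds with $\rho=\infty$.

The rows of $\Theta_0$ have norm at most $L/\sigma$. For the Lasso, dividing (3) by $T$ leaves a remainder of order $(\hat v_S/\kappa)s\ell_s/T+x/T$, where $\hat v_S$ is the average of $(\hat C_T)_{jj}$ over $(i,j)\in S$.

Let $\tilde\Theta$ be obtained by projecting each row of $\hat\Theta$ onto the ball of radius $L/\sigma$.

**Theorem 2 (risk at every horizon).** Let $\|A\|\le L$, $|\Theta_0|_0\le s$, $T>0$ and $v\ge\sigma^2/L$. Suppose that $\mathbb EX_{t,j}^2\le v$ for all $j$ and $t\le T$. Then the standardised Lasso satisfies
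$$\mathbb E|\tilde\Theta-\Theta_0|^2\le C\min\Big\{\frac{dL^2}{\sigma^2},\ \frac{L^2v}{\sigma^4}\,\frac{s\ell_s}T\Big\}.\tag{4}$$
The standardised Slope satisfies (4) with $\log(ep)$ in place of $\ell_s$. It satisfies (4) itself if $\mathbb E[X_{t,j}^2\log(e+X_{t,j}^2/v)]\le v$ for all $j$ and $t\le T$.

The next bound does not depend on the law of $(X_0,J)$ at all. Let $K\ge1$ satisfy
$$\|e^{-tA}\Sigma\|\le\sigma Ke^{-Lt/K},\qquad 0\le t\le T.\tag{5}$$
Such a $K$ always exists. It can be chosen independently of $T$ when $A$ is stable.

**Theorem 3 (no moments).** Let $\|A\|\le L$ and $|\Theta_0|_0\le s$. Let $\check\Theta$ minimise $\mathcal L$ over the matrices with at most $s$ nonzero entries and with rows of norm at most $L/\sigma$. For every $T>0$,
$$\mathbb E|\check\Theta-\Theta_0|^2\le C\min\Big\{\frac{dL^2}{\sigma^2},\ \frac L{\sigma^2}\,\frac{s(\ell_s+\log K)}T\Big\}.$$

**Theorem 4 (lower bound at every horizon).** Let $\Sigma=I$, $d\ge4$ and $s\ge2d$. Let $X_0\sim N(0,I/L)$, and let $J$ be an independent centred Lévy process with $I+\operatorname{Cov}(J_1)\preceq\tau I$. Let $\mathcal A$ consist of the matrices $A=\frac L2I+B$ with $B^\top=-B$, $\|B\|\le L/2$ and $|A|_0\le s$. For every $T>0$,
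$$\inf_{\hat A}\sup_{A\in\mathcal A}\mathbb P_A\Big(|\hat A-A|^2\ge c\min\Big\{dL^2,\frac{Ls\ell_s}{\tau T}\Big\}\Big)\ge\frac17.$$

Matrices in $\mathcal A$ satisfy $\|A\|\le L$ and (5) with $K=2$. For $J=0$, the corresponding processes are stationary with covariance $I/L$. Theorems 3 and 4 therefore give the following.

**Corollary 5.** Let $\Sigma=I$, $d\ge4$, $s\ge2d$ and $K\ge2$. Take the supremum over all initial laws, all Lévy processes $J$, and all $A$ satisfying $|A|_0\le s$, $\|A\|\le L$ and (5). For every $T>0$,
$$\inf_{\hat A}\sup\mathbb E|\hat A-A|^2\asymp\min\Big\{dL^2,\ \frac{Ls\log(ed^2/s)}T\Big\},$$
with constants depending only on $K$. In particular, the minimax risk is $o(dL^2)$ if and only if $LT\gg(s/d)\log(ed^2/s)$.

The polynomial-time estimators of Theorem 2 attain this order whenever their respective moment conditions hold with $v\asymp1/L$.

### Comparison

*Horizon.* For $s\asymp d$ and $L\asymp1$, the required horizon drops to the optimal order $\log d$. It was exponential in $d$ in [1] and polynomial in [2]. Only the average row sparsity $s/d$ matters, so dense rows are allowed.

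*Error bound.* The largest diagonal entry of $C_\infty$ replaces its largest eigenvalue. For example, let $A=\Sigma=I$, and let one compensated unit-rate Poisson process drive all coordinates. Then $C_\infty=\frac12(I+\mathbf 1\mathbf 1^\top)$. Bound (1) is of order $d^2\log d/T$, whereas (4) is of order $d\log d/T$.

*Scope.* We keep the observation scheme and the nondegenerate Gaussian part of [1]. We do not treat the discrete or pure-jump settings of [2]. The estimator of Theorem 3 is combinatorial. At short horizons our curvature constant is of order $\sigma^2/L$, the worst-case value of $\kappa_{\min}$ when $\|A\|\le L$. Proposition 10 below also recovers the bounds of [1] in terms of $\kappa_{\min}$.

*Sources of ideas.* Combining Maurey's randomised rounding with information inequalities goes back to Barron, Huang, Li and Luo [6]. Oliveira [7] used PAC-Bayesian bounds and column normalisation for restricted eigenvalues. Lower bounds on Gram matrices without mixing appear in [8], and singular value bounds that are uniform over shifts appear in [9]. Our treatment of sorted norms builds on [5]. Section 6 uses the method of mixtures [10] with a union over supports, as in [11]. Antisymmetric alternatives were used in [4] and [1].

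### Two preliminary facts

We include $(X_0,J)$ in $\mathcal F_0$; then $W$ is still a Brownian motion. We have
$$X=Y+G,\qquad G_t=\int_0^te^{-(t-u)A}\Sigma\,dW_u,$$
where the whole path $Y$ is $\mathcal F_0$-measurable.

With the linear form $M(B)=-\int_0^T(BX_{t-})^\top dW_t$,
$$\mathcal L(\Theta)-\mathcal L(\Theta_0)=\tfrac12\|\Theta-\Theta_0\|_X^2-M(\Theta-\Theta_0).\tag{6}$$
A nonnegative local martingale is a supermartingale. Hence, for every fixed $B$,
$$\mathbb E\big[\exp\big(M(B)-\tfrac12\|B\|_X^2\big)\,\big|\,\mathcal F_0\big]\le1.\tag{7}$$

## 3. A rounding lemma

For $b\in\mathbb R^N$ and an integer $1\le r\le N$, define the norm
$$\|b\|_{(r)}=\sum_{k=1}^N\omega_kb_k^\#,\qquad\omega_k=\omega_k^{N,r}=\sqrt{\log\frac{eN}{k\vee r}}\ \ge1.$$
Matrices are treated as vectors with $N=p$. For $r=\lceil s/d\rceil$,
$$\sum_{i=1}^d\|B_{i\cdot}\|_{(r)}\le\|B\|_{(s)}.\tag{8}$$
Indeed, the left side uses each weight $\omega_k^{d,r}$ exactly $d$ times. The $l$-th largest of these weights is $\omega^{d,r}_{\lceil l/d\rceil}\le\omega_l^{p,s}$, so the rearrangement inequality gives (8).

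The following deterministic lemma will control both the noise and the curvature. We write $\mathbb E_Z$ for expectation over the auxiliary rounding.

**Lemma 6.** There is a measure $\gamma$ on $\mathbb Z^N$ of mass at most one with the following property. For every $b\in\mathbb R^N$ and $1\le r\le N$, there is a finitely valued random vector $Z\in\mathbb Z^N$ with independent coordinates such that
$$\mathbb E_ZZ=b,\qquad\mathbb E_Z|Z-b|^2\le2\|b\|_{(r)},$$
and, for every $f:\mathbb Z^N\to\mathbb R$,
$$\mathbb E_Zf(Z)\le\log\sum_z\gamma(z)e^{f(z)}+5\|b\|_{(r)}+2r.\tag{9}$$

*Proof.* For $1\le m\le N$, put $q=m/(2N)$. Define a probability on $\mathbb Z$ by $\gamma_m(0)=1-q$ and $\gamma_m(z)=q2^{-|z|-1}$ for $z\ne0$. Let $\gamma=\sum_{m=1}^N2^{-m}\gamma_m^{\otimes N}$.

By symmetry, assume $b_1\ge\dots\ge b_N\ge0$. Put $h_k=\lceil\omega_k\rceil\le2\omega_k$. Let $Z_k$ have mean $b_k$ and take values in $\{0,h_k\}$ if $b_k\le h_k$, and in $\{\lfloor b_k\rfloor,\lfloor b_k\rfloor+1\}$ otherwise. In both cases $\operatorname{Var}Z_k\le h_kb_k$, which gives the variance bound. Also
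$$\alpha_k:=\mathbb P(Z_k\ne0)=\min(1,b_k/h_k).$$

Choose $m=\min\{N,\max(r,\lceil|b|_1\rceil)\}$. Then $\alpha_kr\le m$ and $\alpha_kk\le\min(N,|b|_1)\le m$. Thus $\alpha_k/q\le2N/(k\vee r)$, and so
$$\alpha_k\log(\alpha_k/q)\le\alpha_k\omega_k^2\le\omega_kb_k.$$
The Kullback–Leibler divergence of the law of $Z_k$ from $\gamma_m$ is therefore at most
$$\log\frac1{1-q}+\alpha_k\log\frac{\alpha_k}q+(b_k+\alpha_k)\log2\le2q+(1+2\log2)\,\omega_kb_k.$$
Sum over $k$, and use $\gamma\ge2^{-m}\gamma_m^{\otimes N}$ and $m\le r+\|b\|_{(r)}$. This gives
$$\sum_z\mathbb P(Z=z)\log\frac{\mathbb P(Z=z)}{\gamma(z)}\le(1+\log2)m+(1+2\log2)\|b\|_{(r)}\le5\|b\|_{(r)}+2r.$$
Jensen's inequality now yields (9). ∎

## 4. Curvature without covariance concentration

We first show that the low Fourier coefficients of $X$ contain an independent Gaussian matrix, whatever the jumps are.

**Lemma 7.** Let $\|A\|\le L$, $n\ge1$ and $a=\sigma/(L+\pi n/T)$. With $e_k(t)=\sqrt{2/T}\sin(k\pi t/T)$, define $H\in\mathbb R^{n\times d}$ by
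$$H_{kj}=\frac1a\int_0^Te_k(t)X_{t,j}\,dt.$$
Then $H$ has the law of $\Phi+\Xi$, where $\Xi$ has i.i.d. $N(0,1)$ entries and is independent of $\Phi$. Moreover, with $H_j$ the $j$-th column,
$$\|u\|_X\ge a|Hu|\quad(u\in\mathbb R^d),\qquad D_j\ge a|H_j|.\tag{10}$$

*Proof.* Bessel's inequality gives (10). For $c_1,\dots,c_n\in\mathbb R^d$ with $\sum_k|c_k|^2=1$, put $\phi=\sum_ke_kc_k$ and
$$\xi=\int_0^T\phi^\top G_t\,dt,\qquad\eta=\int_0^T\big(\Sigma^{-1}(\phi'+A\phi)\big)^\top dW_t.$$
Since $\phi(0)=0$, the Itô isometry gives
$$\mathbb E[G_t\eta]=\int_0^te^{-(t-u)A}(\phi'+A\phi)(u)\,du=\phi(t).$$
Hence $\mathbb E[\xi\eta]=1$. Since $\|\phi'\|_{L^2}\le\pi n/T$, we also have $\mathbb E\eta^2\le a^{-2}$. By Cauchy–Schwarz, $\mathbb E\xi^2\ge a^2$.

The contribution of $G$ to $H$ is thus a centred Gaussian vector with covariance at least $I_{nd}$. In law, it equals $\Xi$ plus an independent Gaussian matrix. The contribution of $Y$ is independent of $G$. ∎

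Taking $n=d$ shows that $\hat C_T$ is almost surely positive definite. So $\hat\Theta$ exists and is unique.

**Lemma 8.** Let $H=\Phi+\Xi$ as in Lemma 7.

(a) If $1\le r\le d$ and $n\ge40r$, then with probability at least $1-3de^{-n/32}$ we have $\min_j|H_j|^2\ge n/4$ and
$$|Hu|^2+\big\|(|H_j|u_j)_j\big\|_{(r)}\ge\frac n{400}\min(|u|,1)^2\qquad\text{for all }u\in\mathbb R^d.$$

(b) If $1\le m\le d$ and $m\log(9ed/m)\le n/20$, then with probability at least $1-e^{-n/20}$ we have $|Hu|^2\ge n|u|^2/16$ for all $u$ with $|u|_0\le m$.

*Proof.* By conditioning, we may take $\Phi$ deterministic.

(a) Put $t_j^2=\mathbb E|H_j|^2\ge n$. The Gaussian Poincaré inequality gives $t_j-1\le\mathbb E|H_j|\le t_j$. By Gaussian concentration at distance $\sqrt n/4$,
$$t_j/2\le|H_j|\le2t_j\quad\text{for all }j\tag{11}$$
with probability at least $1-2de^{-n/32}$.

Let $g(u)=\frac n2\log(1+|u|^2)-\frac12|Hu|^2$. Since $Hu\sim N(\Phi u,|u|^2I_n)$,
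$$\mathbb Ee^{g(u)}=\exp\Big(-\frac{|\Phi u|^2}{2(1+|u|^2)}\Big)\le1.$$
Put $f(z)=g((z_j/t_j)_j)$ for $z\in\mathbb Z^d$. By Markov's inequality, $\log\sum_z\gamma(z)e^{f(z)}\le n/20$ with probability at least $1-e^{-n/20}$. Work on this event and on (11).

Let $|u|=1$, $b=(t_ju_j)_j$ and $\beta=\|b\|_{(r)}$. If $\beta\ge n/200$, then $\|(|H_j|u_j)_j\|_{(r)}\ge n/400$ by (11).

Otherwise, take $Z$ from Lemma 6 and put $u'=(Z_j/t_j)_j$. Then
$$\mathbb E_Z|u'-u|^2\le2\beta/n\le1/100,\qquad\mathbb E_Z|Hu'|^2\le|Hu|^2+8\beta.$$
The second bound uses (11) and the independence of the coordinates. The map $u\mapsto\log(1+|u|^2)$ is 1-Lipschitz, so $\mathbb E_Z\log(1+|u'|^2)\ge\log2-0.1\ge0.59$. Now (9) gives
$$0.295\,n\le\tfrac12|Hu|^2+9\beta+2r+n/20\le\tfrac12|Hu|^2+0.145\,n.$$
Hence $|Hu|^2\ge n/4$.

By homogeneity, every $u$ satisfies $|Hu|^2\ge n|u|^2/4$ or $\|(|H_j|u_j)_j\|_{(r)}\ge n|u|/400$. This proves (a).

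(b) Fix a set $I$ of $m$ columns and a unit vector $u\in\mathbb R^m$. Rotate $\mathbb R^m$ so that $u$ is the first basis vector. Then $1/(u^\top(H_I^\top H_I)^{-1}u)$ is the squared distance of the first column from the span of the others. Given those other columns, it is a noncentral $\chi^2$ variable with $n-m+1\ge n/2$ degrees of freedom. By Chernoff's bound, it is at most $n/8$ with probability at most $e^{n/16}2^{-n/4}\le e^{-n/10}$.

The norm of a positive semidefinite matrix is at most twice the maximum of its quadratic form over a $1/4$-net of the sphere. There is such a net with at most $9^m$ points. A union bound gives $\|(H_I^\top H_I)^{-1}\|\le16/n$ for all $I$, except with probability at most $(9ed/m)^me^{-n/10}\le e^{-n/20}$. ∎

For $\kappa>0$ and $\rho\in(0,\infty]$, let $\mathcal R(\kappa,\rho)$ be the event that $\min_jD_j^2\ge T\kappa$ and
$$T\kappa\min(|u|,\rho)^2\le\|u\|_X^2+\|Du\|_{(\lceil s/d\rceil)}\qquad\text{for all }u\in\mathbb R^d.\tag{12}$$

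**Proposition 9.** Let $\|A\|\le L$ and $\kappa=\sigma^2/(22000L)$. Under (2), $\mathbb P(\mathcal R(\kappa,L/\sigma))\ge1-e^{-LT/64}$. If $LT\ge80d$, the same bound holds for $\mathcal R(\kappa,\infty)$.

*Proof.* Take $n=\lceil LT\rceil\le2LT$ in Lemma 7. Then
$$a\le\sigma/L,\qquad na^2\ge\frac{T\sigma^2}{(1+2\pi)^2L}\ge400\,T\kappa.\tag{13}$$
Condition (2) gives $n\ge40\lceil s/d\rceil$ and $3de^{-n/32}\le e^{-LT/64}$. Apply Lemma 8(a) to $au$ and use (10). The right side of (12) is then at least $(na^2/400)\min(|u|,1/a)^2$, and $D_j^2\ge na^2/4$. By (13), this proves the first claim. The second follows in the same way from Lemma 8(b) with $m=d$. ∎

## 5. Proofs of Theorems 1 and 2

Theorem 1 follows at once from Proposition 9 and the next result.

**Proposition 10.** Fix any $\kappa>0$ and $\rho\in(0,\infty]$, and let $\lambda$ be $s$-admissible. There is a random variable $\zeta\ge0$ with $\mathbb P(\zeta>x)\le e^{-x}$ for all $x\ge0$ and the following property. On $\mathcal R(\kappa,\rho)\cap\{w_j\ge D_j\text{ for all }j\}$, inequality (3) holds with $\zeta$ in place of $x$, for all $S$ and $\Theta$ as in Theorem 1.

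On the good event of [1], we have $\frac12\kappa_{\min}I\preceq\hat C_T\preceq2\kappa_{\max}I$. Taking $\kappa=\kappa_{\min}/2$, $\rho=\infty$ and $w_j=\sqrt{2T\kappa_{\max}}$ therefore recovers the prediction, Frobenius and $\ell_1$ bounds of [1], up to numerical constants in the tuning and in the bounds.

*Proof.* **Step 1: the noise.** For $k\in\{1,2,\dots\}^d$ and $z\in\mathbb Z^{d\times d}$, let $B^{k,z}_{ij}=z_{ij}/(k_j\sqrt{T\kappa})$. With $\gamma$ from Lemma 6 for $N=p$, define
$$e^\zeta=1\vee\sum_{k,z}2^{-|k|_1}\gamma(z)\exp\big(M(B^{k,z})-\tfrac12\|B^{k,z}\|_X^2\big).$$
By (7) the sum has mean at most one, which gives the tail bound for $\zeta$.

The rest of the proof is pathwise on the stated event. Choose $k_j=\lceil D_j/\sqrt{T\kappa}\rceil$. Then
$$D_j\le k_j\sqrt{T\kappa}\le2D_j,\qquad k_j\le2D_j^2/(T\kappa).$$
Given $B$, apply Lemma 6 with $r=s$ to $b_{ij}=k_j\sqrt{T\kappa}\,B_{ij}$. We have $\|b\|_{(s)}\le2\|BD\|_{(s)}$ and $\mathbb E_ZM(B^{k,Z})=M(B)$. By independence of the coordinates,
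$$\mathbb E_Z\|B^{k,Z}\|_X^2=\|B\|_X^2+\sum_{i,j}\frac{D_j^2\operatorname{Var}Z_{ij}}{k_j^2T\kappa}\le\|B\|_X^2+2\|b\|_{(s)}.$$
So (9) gives, simultaneously for all $B$,
$$M(B)\le\tfrac12\|B\|_X^2+12\|BD\|_{(s)}+R,\qquad R=2s+\frac2{T\kappa}\sum_jD_j^2+\zeta.\tag{14}$$

**Step 2: the penalty.** Put $\Delta=\hat\Theta-\Theta$, $\beta=\Theta w$ and $\delta=\Delta w$. Number the positions in $S$ by $1,\dots,s$ in decreasing order of $|\beta_k|$. Number the remaining positions by $s+1,\dots,p$ in decreasing order of $|\delta_k|$. Set
$$P=\sum_{k=1}^p\lambda_k|\delta_k|,\qquad U=\sum_{k=1}^s\lambda_k\min(|\beta_k|,|\delta_k|).$$
We have $h(\Theta)=\sum_k\lambda_k|\beta_k|$ and, by rearrangement, $h(\hat\Theta)\ge\sum_k\lambda_k|\beta_k+\delta_k|$. Since $|\beta_k|-|\beta_k+\delta_k|\le2\min(|\beta_k|,|\delta_k|)-|\delta_k|$,
$$h(\Theta)-h(\hat\Theta)\le2U-P.\tag{15}$$
Cauchy–Schwarz, rearrangement and the bound on the rows of $\Theta$ give
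$$U\le\Lambda_S\Big(\sum_{i,j}\min(|\Theta_{ij}|,|\Delta_{ij}|)^2\Big)^{1/2}\le\Lambda_S\,\mathsf d_\rho(\Delta).\tag{16}$$

The weights $\omega_k=\omega_k^{p,s}$ are constant for $k\le s$. For $k\le p-s$ they satisfy $\omega_k^2\le\omega_{s+k}^2+\log2\le2\omega_{s+k}^2$. Splitting $\delta$ over $S$ and its complement, and using admissibility, we obtain
$$\|\Delta D\|_{(s)}\le\sum_{k\le s}\omega_k|\delta_k|+\sum_{k\le p-s}\omega_k|\delta_{s+k}|\le\frac{\sqrt2}{36}P\le\frac P{25}.\tag{17}$$

**Step 3: conclusion.** Let $\mathcal E=\|\hat\Theta-\Theta_0\|_X^2-\|\Theta-\Theta_0\|_X^2$. By (6), first-order optimality of $\hat\Theta$ gives
$$\mathcal E+\|\Delta\|_X^2=2\langle\hat\Theta-\Theta_0,\Delta\rangle_X\le2M(\Delta)+2h(\Theta)-2h(\hat\Theta).$$
By (14) with $B=\Delta/2$, we have $2M(\Delta)\le\frac12\|\Delta\|_X^2+24\|\Delta D\|_{(s)}+4R$. Together with (15)–(17), this yields
$$\mathcal E+\tfrac12\|\Delta\|_X^2+\|\Delta D\|_{(s)}+P\le4\Lambda_S\mathsf d_\rho(\Delta)+4R.$$
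Summing (12) over the rows of $\Delta$ and using (8) gives $T\kappa\,\mathsf d_\rho(\Delta)^2\le\|\Delta\|_X^2+\|\Delta D\|_{(s)}$. Also $4\Lambda_S\mathsf d_\rho\le\frac14T\kappa\,\mathsf d_\rho^2+16\Lambda_S^2/(T\kappa)$. Hence
$$\mathcal E+\frac{T\kappa}4\mathsf d_\rho(\Delta)^2+P\le\frac{16\Lambda_S^2}{T\kappa}+4R.$$
Since $w_j^2\ge D_j^2\ge T\kappa$ and $S$ meets every column, both $sT\kappa$ and $\sum_jD_j^2$ are at most $\Lambda_S^2/36^2$. So $4R\le\Lambda_S^2/(T\kappa)+4\zeta$. Finally, $P\ge\lambda_p|\delta|_1$. ∎

**Proof of Theorem 2.** Let $\kappa$ and $\rho$ be as in Theorem 1. The rows of $\Theta_0$ lie in the ball of radius $\rho$, so
$$|\tilde\Theta-\Theta_0|^2\le4\,\mathsf d_\rho(\hat\Theta-\Theta_0)^2\le4d\rho^2.\tag{18}$$
This gives the first term in (4).

Put $s'=\min(2s,p)$. Fix a set $S$ of size $s'$ that contains the diagonal and the support of $\Theta_0$. Both weight sequences are $s'$-admissible.

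Suppose first that (2) fails for $s'$. Since $s\mapsto s\ell_s$ is increasing, $d\log(ed)\le s\ell_s$. Hence $dLT\le240\,s\ell_s$ and $4d\rho^2\le CLs\ell_s/(\sigma^2T)$. This implies (4), because $v\ge\sigma^2/L$.

Otherwise, Propositions 9 and 10, applied with $s'$ and $\Theta=\Theta_0$, and (18) give
$$\mathbb E|\tilde\Theta-\Theta_0|^2\le\frac{16}{T\kappa}\Big(\frac{17\,\mathbb E\Lambda_S^2}{T\kappa}+4\Big)+4d\rho^2e^{-LT/64}\le\frac{CL^2\,\mathbb E\Lambda_S^2}{\sigma^4T^2}+\frac{CLd}{\sigma^2T}.$$
Since $\mathbb ED_j^2\le Tv$, we have $\mathbb E\Lambda_S^2\le CTvs\ell_s$ for the Lasso and $\mathbb E\Lambda_S^2\le CTvs\log(ep)$ for Slope. This proves the first two claims.

For the last claim, let $\varphi(y)=y\log(e+y)$, which is convex and at least $y$. By Jensen's inequality, $\mathbb E\varphi(D_j^2/(Tv))\le1$. Put $y_k=w_{S,k}^2/(Tv)$. Young's inequality gives $y_k\log(s'/k)\le2\sqrt{s'/k}+2\varphi(y_k)$, and so
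$$\sum_{k\le s'}y_k\log\frac{ep}k\le4s'+(\ell_{s'}+2)\sum_{k\le s'}\varphi(y_k).$$
The last sum does not depend on the ordering and has mean at most $s'$. Thus $\mathbb E\Lambda_S^2\le CTvs\ell_s$. ∎

## 6. Proof of Theorem 3

Put $\Delta=\check\Theta-\Theta_0$ and $\rho=L/\sigma$. We always have $|\Delta|^2\le4d\rho^2$. This settles the case $LT<80s\ell_s/d$, so assume $LT\ge80s\ell_s/d$. Take $n=\lceil LT\rceil$ and $a$ as in Lemma 7, and put $\mu=na^2/16$. By (13), $\mu\ge cT\sigma^2/L$ and $a\rho\le1$.

**Step 1: curvature.** Let $m=\min(d,\lfloor n/(80\ell_s)\rfloor)$. Then $m\ge\lfloor s/d\rfloor\ge s/(2d)$, so $m\log(9ed/m)\le4m\ell_s\le n/20$. By Lemma 8(b) and (10), there is an event $\Omega_0$ of probability at least $1-e^{-n/20}$ on which $\|u\|_X^2\ge\mu|u|^2$ whenever $|u|_0\le m$.

If $m=d$, this covers every row of $\Delta$. Otherwise, at most $2s/(m+1)\le160s\ell_s/n$ rows have more than $m$ nonzero entries. Each of them satisfies $\mu|\Delta_{i\cdot}|^2\le4\mu\rho^2\le n/4$. So on $\Omega_0$,
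$$\mu|\Delta|^2\le\|\Delta\|_X^2+40s\ell_s.\tag{19}$$

**Step 2: a mixture adapted to the jumps.** For integers $l\ge0$, define the $\mathcal F_0$-measurable positive definite quadratic form
$$V_l(B)=\tfrac1{10}\big(2^{-l}\|B\|_Y^2+\mu|B|^2\big).$$
For $|S|=s$, let $E_S$ be the space of matrices supported in $S\cup\operatorname{supp}\Theta_0$. Its dimension is at most $2s$. Let $I_{S,l}$ be the integral of $\exp(M(B)-\frac12\|B\|_X^2)$ against the Gaussian law on $E_S$ with density proportional to $e^{-V_l/2}$.

By (7), $\mathbb EI_{S,l}\le1$. Hence the variable $\zeta\ge0$ defined by
$$e^\zeta=1\vee\binom ps^{-1}\sum_{S,l}2^{-l-1}I_{S,l}$$
has an exponential tail and $\mathbb E\zeta\le1$. Write $Q$ for the form $\|\cdot\|_X^2$, and identify forms on $E_S$ with matrices. Gaussian integration gives
$$\log I_{S,l}=\sup_{B\in E_S}\big\{M(B)-\tfrac12Q(B)-\tfrac12V_l(B)\big\}-\tfrac12\log\det(I+V_l^{-1}Q).$$

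Let $\Gamma=\|\int_0^TG_tG_t^\top dt\|$, and choose the least $l\ge0$ with $2^l\mu\ge\Gamma$. Then
$$Q(B)\le2\|B\|_Y^2+2\Gamma|B|^2\le20\cdot2^lV_l(B).$$
The determinant is thus bounded independently of the jumps. For all $S$ and $B\in E_S$,
$$M(B)\le\tfrac12\|B\|_X^2+\tfrac12V_l(B)+R,\tag{20}$$
where $R=s\log(1+20\cdot2^l)+s\ell_s+(l+1)\log2+\zeta$.

Since $\|\Delta\|_Y^2\le2\|\Delta\|_X^2+2\Gamma|\Delta|^2$, inequality (19) gives, on $\Omega_0$,
$$V_l(\Delta)\le\tfrac1{10}\big(2\|\Delta\|_X^2+3\mu|\Delta|^2\big)\le\tfrac12\|\Delta\|_X^2+12s\ell_s.$$
The matrix $\Theta_0$ is feasible, so $\frac12\|\Delta\|_X^2\le M(\Delta)$ by (6). Applying (20) to $\Delta/2$ yields
$$\tfrac14\|\Delta\|_X^2\le\tfrac3{16}\|\Delta\|_X^2+\tfrac32s\ell_s+R.$$
Combine this with (19) and $2^l\le1+2\Gamma/\mu$. On $\Omega_0$,
$$\mu|\Delta|^2\le C\big(s\ell_s+s\log(e+\Gamma/\mu)+\zeta\big).\tag{21}$$

**Step 3: the Gaussian part.** Fix a unit vector $u$. By (5), $\mathbb E\|u\|_G^2\le T\sigma^2K^3/L$. For $\|\psi\|_{L^2}=1$, Young's convolution inequality gives
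$$\operatorname{Var}\int_0^T\psi(t)\,u^\top G_t\,dt\le\Big(\int_0^T\|e^{-tA}\Sigma\|\,dt\Big)^2\le\frac{\sigma^2K^4}{L^2}.$$
By Gaussian concentration, $\|u\|_G$ exceeds its mean by more than $y\sigma K^2/L$ with probability at most $e^{-y^2/2}$.

Now $\sqrt\Gamma\le2\max_u\|u\|_G$, where $u$ ranges over a $1/2$-net of the sphere with at most $5^d$ points. A union bound and integration give
$$\mathbb E\Gamma\le C\sigma^2K^4\Big(\frac TL+\frac d{L^2}\Big),\qquad\frac{\mathbb E\Gamma}\mu\le CK^4\Big(1+\frac d{LT}\Big)\le CK^4\,\frac ps.$$
By Jensen's inequality, $\mathbb E\log(e+\Gamma/\mu)\le C(\ell_s+\log K)$.

Take expectations in (21). The complement of $\Omega_0$ contributes at most $4d\rho^2e^{-n/20}\le80Ld/(\sigma^2T)$ to the risk. The theorem follows. ∎

## 7. Proof of Theorem 4

We use two published results.

- **Signings** (Marcus, Spielman and Srivastava [12]). For $k\ge2$, the edges of any $k$-regular bipartite graph can be signed so that the signed adjacency matrix has norm at most $2\sqrt{k-1}$. In particular, the bound $2\sqrt k$ is attainable for every $k\ge1$.
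- **Birgé's inequality** [13, Corollary 2.18]. For $\mathcal M\ge2$ probability measures $P_i$ and disjoint events $E_i$,
$$\min_iP_i(E_i)\le\max\Big\{\frac{2e}{2e+1},\ \frac{\max_{i,j}\mathrm{KL}(P_i\|P_j)}{\log\mathcal M}\Big\}.$$

**Supports.** Put
$$k=\min(\lfloor s/d\rfloor-1,\lfloor d/4\rfloor),\qquad m=\lfloor d/(2k)\rfloor,\qquad N=k^2m.$$
Then $s/(8d)\le k\le s/d-1$, $m\ge2$ and $d/4\le km\le d/2$. It follows that
$$N\ge s/32,\qquad d+2N\le s,\qquad ep/s\le4em\le m^5.\tag{22}$$

Consider the $k\times k$ arrays of $m\times m$ permutation matrices. There are $(m!)^{k^2}\ge m^{N/2}$ of them. Listing the values of the permutations encodes each array as a word of length $N$ over $m$ letters. A Hamming ball of radius $N/50$ contains at most $(50em)^{N/50}\le m^{9N/50}$ words. Greedy selection therefore gives $\mathcal M\ge m^{0.3N}>1$ arrays at pairwise Hamming distance greater than $N/50$.

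**Drift matrices.** Each selected array is the biadjacency matrix of a $k$-regular bipartite graph. Choose a signing $Q$ of it with $\|Q\|\le2\sqrt k$, and set
$$A_Q=\frac L2I+\varepsilon\begin{pmatrix}0&Q\\-Q^\top&0\end{pmatrix},\qquad\varepsilon^2=\min\Big\{\frac{L^2}{16k},\frac{L\log m}{40\tau T}\Big\}.$$
The block matrix is padded with zeros to size $d\times d$. By (22) and the choice of $\varepsilon$, we have $A_Q\in\mathcal A$. Distinct members satisfy
$$N\varepsilon^2/50\le|A_Q-A_{Q'}|^2\le8N\varepsilon^2.$$

**Information.** For $A\in\mathcal A$, the matrix $e^{-tA}$ is $e^{-Lt/2}$ times an orthogonal matrix. Hence
$$\mathbb E_AX_tX_t^\top\preceq\Big(\frac{e^{-Lt}}L+\tau\,\frac{1-e^{-Lt}}L\Big)I\preceq\frac\tau LI.$$
The law of $(X_0,J)$ does not depend on $A$. Girsanov's theorem, applied conditionally on $(X_0,J)$, gives
$$\mathrm{KL}(\mathbb P_{A_Q}\|\mathbb P_{A_{Q'}})=\tfrac12\mathbb E_{A_Q}\|A_Q-A_{Q'}\|_X^2\le\frac{4\tau TN\varepsilon^2}L\le\frac{N\log m}{10}\le\frac{\log\mathcal M}3.$$

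For any estimator $\hat A$, the events $\{|\hat A-A_Q|^2<N\varepsilon^2/200\}$ are disjoint. By Birgé's inequality, one of them fails with $\mathbb P_{A_Q}$-probability at least $1/(2e+1)>1/7$. Finally, (22) and $km\ge d/4$ give
$$N\varepsilon^2\ge c\min\Big\{dL^2,\frac{Ls\ell_s}{\tau T}\Big\}.\qquad∎$$
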